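\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vn}{VN}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\du}[2]{\langle #1,#2\rangle}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}

\title[The annihilator formula for bimodules over $\vn(G)$]{A short proof of the annihilator formula for bimodules over $\vn(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
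A closed left ideal $J$ of $L^1(G)$ determines two $\vn(G)$-bimodules in $\cl B(L^2(G))$, namely $\Bim(J^\perp)$ and $(\Ran J)^\perp$. Anoussis, Katavolos and Todorov showed, by three different arguments, that they coincide when $G$ is abelian, compact or weakly amenable discrete. We give a single proof, about a page long, based on a formula that recovers an operator from its coefficient functions. It applies unchanged to groups with the approximation property, for which the result is due to Crann and Neufang. We also show that the hypothesis on the group cannot be dropped: the equality fails for $\mathrm{SL}_3(\mathbb Z)\times\mathbb F_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a closed left ideal of the algebra $L^1(G)$ of a locally compact group $G$. Its annihilator $J^\perp$, viewed as a space of multiplication operators on $L^2(G)$, generates a weak-* closed $\vn(G)$-bimodule $\Bim(J^\perp)$. The ideal also acts on the trace class, through the right regular representation, and the ranges of its elements span a closed subspace $\Ran J$. In \cite{akt}, Anoussis, Katavolos and Todorov proved that
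\[
(\Ran J)^\perp=\Bim(J^\perp) \tag{$\ast$}
\]
if $G$ is abelian, compact or weakly amenable discrete. Their abelian case is reduced by the Fourier transform to the main theorem of \cite{akt14}. The compact case uses the Peter--Weyl theorem and the classification of closed left ideals, and the discrete case uses the diagonals of a matrix. From $(\ast)$ they obtained a description of the jointly harmonic operators and, for these groups, a new proof of the theorem of Izumi \cite{iz} and Jaworski--Neufang \cite{jn} on the non-commutative Poisson boundary.

In \cite{cn}, Crann and Neufang extended $(\ast)$ to groups with the approximation property (AP) of Haagerup and Kraus \cite{hk}. They deduced it from a Fej\'er theorem for crossed products, proved with operator-valued weights and operator space tensor products. Andreou \cite{an1,an2} identified the two sides of $(\ast)$ with a Fubini and a spatial crossed product, and gave another proof through the duality theory of comodules. The formula was extended to discrete quantum groups with the AP by Crann, Kazemi and Neufang \cite{ckn}, and to locally compact quantum groups with the AP by Crann, De Ro and Krajczok \cite{cdk}, who also derive it from a general theorem on crossed products.

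The purpose of this paper is to prove $(\ast)$ directly. By definition, an operator $T$ annihilates $\Ran J$ when its coefficient functions $T_{\xi,\eta}(r)=(\rho_rT\rho_r^*\xi,\eta)$ lie in $J^\perp$. If $(e_j)$ is an orthonormal basis of $L^2(G)$, we show that the Herz--Schur multiplier $S_u$ with symbol $u(s)=(\lambda_s\xi,\eta)$ is given by
\[
S_u(T)=\sum_{j,k}\lambda(e_k\bar\eta)\,M_{T_{e_j,e_k}}\,\lambda(e_j\bar\xi)^* .
\]
For $T\in(\Ran J)^\perp$ every term lies in $\Bim(J^\perp)$, and it remains to let $u$ tend to $1$. The argument, given in Section \ref{s_main}, treats all cases together and needs no crossed products, weights or duality theorems. For the groups of \cite{akt} it uses only the basic facts recalled in Section \ref{s_prel}.

Both devices in the proof have a history. Conjugation by the fundamental unitaries is the classical mechanism of Takesaki duality \cite{nt}. Our passage to the limit is the standard way of applying the AP to a coaction; compare \cite{hk} and especially \cite{an1,an2}, which are the closest earlier work. What we add is that, applied to the operator $T$ itself, these two devices already make up a complete proof.

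In Section \ref{s_harm} we recover the applications given in \cite{akt}. The authors of that paper asked whether $(\ast)$ holds for every locally compact group; the question is recorded as open in \cite{an2}, and we know of no earlier answer. In Section \ref{s_fail}, which is not needed for the rest of the paper, we show that the answer is negative.

\section{Preliminaries}\label{s_prel}

Let $G$ be a locally compact group, with left Haar measure and modular function $\Delta$. We write $\cl B=\cl B(L^2(G))$ and denote its predual by $\cl T(G)$. The functionals $\omega_{\xi,\eta}:T\mapsto(T\xi,\eta)$ span a dense subspace of $\cl T(G)$. The regular representations are
\[
(\lambda_s\xi)(x)=\xi(s^{-1}x),\qquad (\rho_r\xi)(x)=\Delta(r)^{1/2}\xi(xr),
\]
and $M_a$ is the operator of multiplication by $a\in L^\infty(G)$. Note that $\rho_rM_a\rho_r^*=M_{a(\cdot\,r)}$. The operators $M_a\lambda_s$ span a unital *-algebra with trivial commutant, hence a weak-* dense subspace of $\cl B$.

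The von Neumann algebra $\vn(G)$ generated by the $\lambda_s$ commutes with every $\rho_r$, and contains $\lambda(f)=\int f(x)\lambda_x\,dx$ for $f\in L^1(G)$. Its predual is the Fourier algebra $A(G)$, which consists of the functions $u(s)=(\lambda_s\xi,\eta)$ with $\xi,\eta\in L^2(G)$ \cite{eym}. The adjoint of multiplication by $u\in A(G)$ is a weak-* continuous map $m_u$ on $\vn(G)$, with $m_u(\lambda_s)=u(s)\lambda_s$ and $\|m_u\|_{\cb}\le\|u\|_{A(G)}$. Thus $m_u\otimes\id$ is a weak-* continuous map on $\vn(G)\vt\cl B$ of norm at most $\|m_u\|_{\cb}$.

The group $G$ is \emph{weakly amenable} \cite{ch} if $A(G)$ has an approximate identity $(u_i)$ with $\sup_i\|m_{u_i}\|_{\cb}<\infty$. For discrete groups, \cite{akt} asks instead for a net of finitely supported functions that satisfies this bound and tends to $1$ pointwise. Such a net is an approximate identity, since the finitely supported functions are dense in $A(G)$.

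\begin{lemma}\label{l_ap}
If $G$ is abelian, compact or weakly amenable, there is a net $(u_i)$ in $A(G)$ such that
\begin{equation}\label{eq_ap}
(m_{u_i}\otimes\id)(Z)\to Z\quad\text{weak-*, for all } Z\in\vn(G)\vt\cl B .
\end{equation}
\end{lemma}

\begin{proof}
Compact groups are weakly amenable because $1\in A(G)$, and abelian groups because $A(G)\cong L^1(\widehat G)$ has a bounded approximate identity. Take $(u_i)$ as in the definition. The net in \eqref{eq_ap} is bounded, so it suffices to test it on the functionals $v\otimes h$ with $v\in A(G)$, $h\in\cl T(G)$. For these it gives $\du{Z}{u_iv\otimes h}$, which tends to $\du{Z}{v\otimes h}$.
\end{proof}

More generally, every group with the AP admits a net in $A(G)$ satisfying \eqref{eq_ap} \cite[Proposition 1.7 and Theorem 1.9]{hk}. This fact is needed only for groups not covered by Lemma \ref{l_ap}.

For a bounded measure $\mu\in M(G)$, let $\Theta(\mu)(T)=\int\rho_rT\rho_r^*\,d\mu(r)$, $T\in\cl B$, and let $\theta(\mu)$ be the predual map on $\cl T(G)$. If $J\subseteq L^1(G)$ is a closed left ideal and $J^\perp\subseteq L^\infty(G)$ is its annihilator, the two spaces in $(\ast)$ are defined by
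\begin{align*}
\Ran J&=\overline{\operatorname{span}}^{\,\|\cdot\|}\{\theta(f)h: f\in J,\ h\in\cl T(G)\},\\
\Bim(J^\perp)&=\overline{\operatorname{span}}^{\,w^*}\{AM_aB: A,B\in\vn(G),\ a\in J^\perp\}.
\end{align*}

\section{The annihilator formula}\label{s_main}

The \emph{coefficient functions} of an operator $T\in\cl B$ are the bounded continuous functions
\[
T_{\xi,\eta}(r)=(\rho_rT\rho_r^*\xi,\eta),\qquad \xi,\eta\in L^2(G).
\]
Since $\du{T}{\theta(f)\omega_{\xi,\eta}}=\int T_{\xi,\eta}(r)f(r)\,dr$, the definition of $\Ran J$ says that
\begin{equation}\label{eq_ran}
T\in(\Ran J)^\perp\iff T_{\xi,\eta}\in J^\perp\ \text{ for all }\xi,\eta\in L^2(G).
\end{equation}

Let $V$ and $W$ be the unitaries on $L^2(G\times G)=L^2(G)\otimes L^2(G)$ given by
\[
(VF)(\cdot\,,r)=\rho_rF(\cdot\,,r),\qquad (WF)(x,\cdot)=\lambda_xF(x,\cdot),
\]
and set
\[
\tG(T)=V(T\otimes I)V^*,\qquad \hG(T)=W\tG(T)W^* .
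\]
Thus $\tG(T)$ applies $\rho_rT\rho_r^*$ to $F(\cdot\,,r)$. Writing $R_\xi$ for the operator $\zeta\mapsto\xi\otimes\zeta$, we read off that
\begin{equation}\label{eq_slice}
R_\eta^*\,\tG(T)\,R_\xi=M_{T_{\xi,\eta}},\qquad R_\eta^*\,W\,R_\xi=\lambda(\xi\bar\eta).
\end{equation}
If $T=M_a\lambda_s$, then $(\tG(T)F)(x,r)=a(xr)F(s^{-1}x,r)$, and therefore $(\hG(T)F)(x,r)=a(r)F(s^{-1}x,s^{-1}r)$. In other words,
\begin{equation}\label{eq_gen}
\hG(M_a\lambda_s)=\lambda_s\otimes M_a\lambda_s .
\end{equation}
By weak-* continuity, $\hG$ maps $\cl B$ into $\vn(G)\vt\cl B$. For $u\in A(G)$, choose $\xi,\eta$ with $u(s)=(\lambda_s\xi,\eta)$ and put
\[
S_u(T)=R_\eta^*\,\hG(T)\,R_\xi .
\]
By \eqref{eq_gen}, this is the unique weak-* continuous linear map on $\cl B$ with $S_u(M_a\lambda_s)=u(s)M_a\lambda_s$.

\begin{proposition}\label{p_formula}
Let $(e_j)$ be an orthonormal basis of $L^2(G)$ and let $u(s)=(\lambda_s\xi,\eta)$. For every $T\in\cl B$,
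\begin{equation}\label{eq_formula}
S_u(T)=\lim_E\sum_{j,k\in E}\lambda(e_k\bar\eta)\,M_{T_{e_j,e_k}}\,\lambda(e_j\bar\xi)^*
\end{equation}
in the weak-* topology, where $E$ runs over the finite sets of indices.
\end{proposition}

\begin{proof}
The projections $P_E=\sum_{j\in E}R_{e_j}R_{e_j}^*$ increase to the identity, so $S_u(T)$ is the weak-* limit of $R_\eta^*WP_E\,\tG(T)\,P_EW^*R_\xi$. By \eqref{eq_slice}, this operator is the sum in \eqref{eq_formula}.
\end{proof}

\begin{theorem}\label{th_main}
Let $G$ be abelian, compact or weakly amenable or, more generally, let $G$ have the AP. Then, for every closed left ideal $J\subseteq L^1(G)$,
\[
(\Ran J)^\perp=\Bim(J^\perp).
\]
\end{theorem}

\begin{proof}
Let $T=AM_aB$, with $A,B\in\vn(G)$ and $a\in J^\perp$. As $A$ and $B$ commute with $\rho_r$, we have $T_{\xi,\eta}(r)=\int a(xr)w(x)\,dx$, where $w=B\xi\cdot\overline{A^*\eta}\in L^1(G)$. Hence $\du{T_{\xi,\eta}}{f}=\du{a}{w*f}=0$ for all $f\in J$. By \eqref{eq_ran}, it follows that $\Bim(J^\perp)\subseteq(\Ran J)^\perp$.

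Conversely, let $T\in(\Ran J)^\perp$. By \eqref{eq_ran} and \eqref{eq_formula}, $S_u(T)\in\Bim(J^\perp)$ for every $u\in A(G)$. Moreover,
\[
\hG(S_u(X))=(m_u\otimes\id)(\hG(X)),\qquad X\in\cl B,
\]
because both sides are weak-* continuous in $X$ and send $M_a\lambda_s$ to $u(s)\lambda_s\otimes M_a\lambda_s$. If $(u_i)$ is a net satisfying \eqref{eq_ap}, we obtain $\hG(S_{u_i}(T))\to\hG(T)$ weak-*. Conjugating by $(WV)^*$ gives $S_{u_i}(T)\otimes I\to T\otimes I$. Thus $S_{u_i}(T)\to T$ weak-*, and so $T\in\Bim(J^\perp)$.
\end{proof}

\begin{remark}
If $G$ is compact, with normalised Haar measure, we may take $\xi=\eta=1$ in \eqref{eq_formula}. The theorem then comes down to the expansion
\[
T=\sum_{j,k}\lambda(e_k)\,M_{T_{e_j,e_k}}\,\lambda(e_j)^*,
\]
which is valid for every orthonormal basis of $L^2(G)$.
\end{remark}

\section{Harmonic operators and the Poisson boundary}\label{s_harm}

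In this section $G$ is as in Theorem \ref{th_main}, and we deduce the applications given in \cite{akt}. For $\mu\in M(G)$ and $\phi\in L^\infty(G)$, let $(P_\mu\phi)(s)=\int\phi(st)\,d\mu(t)$. Given $\Lambda\subseteq M(G)$, let $\cl H(\Lambda)$ be the space of functions fixed by $P_\mu$ for all $\mu\in\Lambda$, and $\widetilde{\cl H}(\Lambda)$ the space of operators fixed by $\Theta(\mu)$ for all $\mu\in\Lambda$.

\begin{corollary}\label{c_harm}
For every $\Lambda\subseteq M(G)$, we have $\widetilde{\cl H}(\Lambda)=\Bim(\cl H(\Lambda))$.
\end{corollary}

\begin{proof}
Since $\du{P_\mu\phi}{f}=\du{\phi}{f*\mu}$, we have $\cl H(\Lambda)=J^\perp$, where $J$ is the closed left ideal spanned by the functions $f*\mu-f$, $f\in L^1(G)$, $\mu\in\Lambda$. An operator is determined by its coefficient functions, and $(\Theta(\mu)T)_{\xi,\eta}=P_\mu(T_{\xi,\eta})$. Hence $\widetilde{\cl H}(\Lambda)=(\Ran J)^\perp$ by \eqref{eq_ran}, and Theorem \ref{th_main} applies.
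\end{proof}

Now let $\Lambda=\{\mu\}$, where $\mu$ is a probability measure. With the Choi--Effros product, the dual operator systems $\cl H(\Lambda)$ and $\widetilde{\cl H}(\Lambda)$ become von Neumann algebras $\cl H_\mu$ and $\widetilde{\cl H}_\mu$; the latter is the non-commutative Poisson boundary \cite{iz,jn}. We use the fact that a unital complete isometry of one von Neumann algebra onto another is a *-isomorphism \cite[Corollary 5.2.3]{er}. In particular, left translation defines an action $\alpha$ of $G$ on $\cl H_\mu$ by *-automorphisms. The next result is known for all locally compact groups \cite{iz,jn}; we follow its derivation in \cite{akt}.

\begin{corollary}
The algebra $\widetilde{\cl H}_\mu$ is *-isomorphic to $G\rtimes_\alpha\cl H_\mu$.
\end{corollary}

\begin{proof}
Let $\pi$ be a faithful normal unital representation of $\cl H_\mu$. By \eqref{eq_slice}, $\tG$ maps $\widetilde{\cl H}(\Lambda)$ into $\cl B\vt\cl H(\Lambda)$. So $(\id\otimes\pi)\circ\tG$ is a unital weak-* continuous complete isometry on $\widetilde{\cl H}(\Lambda)$, and its range is weak-* closed. For $\phi\in\cl H(\Lambda)$, it sends $M_\phi\lambda_s$ to the product of the operator-valued function $x\mapsto\pi(\alpha_{x^{-1}}\phi)$ and $\lambda_s\otimes I$. These products span a weak-* dense subspace of $G\rtimes_\alpha\cl H_\mu$. By Corollary \ref{c_harm} and the translation invariance of $\cl H(\Lambda)$, the operators $M_\phi\lambda_s$ span a weak-* dense subspace of $\widetilde{\cl H}(\Lambda)$. Hence the range is $G\rtimes_\alpha\cl H_\mu$.
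\end{proof}

\section{Groups without the approximation property}\label{s_fail}

In this section $H$ is a countable discrete group without the AP, such as $\mathrm{SL}_3(\mathbb Z)$ \cite{lds}, and $\mathbb F_\infty$ is the free group on generators $c_1,c_2,\dots$. We write operators and trace class functionals as matrices, with $T(x,y)=(T\delta_y,\delta_x)$ and $\du{T}{h}=\sum_{x,y} T(x,y)h(x,y)$ for finitely supported $h$. The trace norm is denoted by $\|\cdot\|_t$.

We recall three facts. The norm of a completely bounded multiplier $u\in M^{\cb}A(H)$ equals that of the Schur multiplier with symbol $u(xy^{-1})$ \cite{bf}. The space $M^{\cb}A(H)$ is the dual of the closure $Q(H)$ of $\ell^1(H)$ in $M^{\cb}A(H)^*$ \cite[Proposition 1.10]{dch}. Finally, the AP means that $1$ lies in the weak-* closure of the finitely supported functions \cite{hk}.

\begin{lemma}\label{l_pairs}
There are finitely supported matrices $T_n,h_n$ over $H$ such that $\|T_n\|\le1$, $\sum_n\|h_n\|_t<\infty$, $\sum_n\du{T_n}{h_n}=1$ and
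\begin{equation}\label{eq_orth}
\sum_n\sum_{x\in H}T_n(sx,tx)\,h_n(s'x,t'x)=0,\qquad s,t,s',t'\in H.
\end{equation}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is $q\in Q(H)$ with $q(1)=1$ and $q(\delta_s)=0$ for all $s\in H$. Let $\cl S$ be the set of pairs $(T,h)$ of finitely supported matrices with $\|T\|\le1$ and $\|h\|_t\le1$. The functionals
\[
q_{T,h}(u)=\sum_{x,y}u(xy^{-1})T(x,y)h(x,y),\qquad (T,h)\in\cl S,
\]
lie in the unit ball of $Q(H)$ and norm $M^{\cb}A(H)$. The map $\ell^1(\cl S)\to Q(H)$ that they define has an isometric adjoint, and is therefore onto. Absorbing the coefficients in $h_n$, we can write $q=\sum_nq_{T_n,h_n}$ with $\|T_n\|\le 1$ and $\sum_n\|h_n\|_t<\infty$. Evaluation at $1$ gives $\sum_n\du{T_n}{h_n}=1$, and evaluation at $\delta_{st^{-1}}$ gives \eqref{eq_orth} for $(s',t')=(s,t)$. The series in \eqref{eq_orth} converges absolutely, since $\sum_x|h_n(s'x,t'x)|\le\|h_n\|_t$.

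Choose finite sets $F_n$ such that $F_n\times F_n$ supports $T_n$ and $h_n$. Replace each pair $(T_n,h_n)$ by the $4^{|F_n|}$ pairs
\[
(\varepsilon T_n\varepsilon',\ 4^{-|F_n|}\varepsilon h_n\varepsilon'),
\]
where $\varepsilon,\varepsilon'$ range over the diagonal matrices over $F_n$ with diagonal entries $\pm1$. This preserves all the properties obtained so far. When $(s',t')\ne(s,t)$, summation over the signs cancels every term of \eqref{eq_orth}.
\end{proof}

\begin{theorem}
Let $G=H\times\mathbb F_\infty$. There is a closed left ideal $J\subseteq\ell^1(G)$ such that $(\Ran J)^\perp\neq\Bim(J^\perp)$.
\end{theorem}

\begin{proof}
Take $T_n,h_n$ from Lemma \ref{l_pairs}. On $\ell^2(G)=\bigoplus_{w\in\mathbb F_\infty}\ell^2(H)$ we define a bounded operator $T=\bigoplus_wT^w$ and a trace class matrix $h=\bigoplus_wh^w$ as follows. Put $T^w=T_n$ if the reduced word $w$ begins with the letter $c_n$, and $T^w=0$ if $w=e$ or $w$ begins with the inverse of a generator. Put $h^{c_n}=h_n$, $h^e=-\sum_nh_n$ and $h^w=0$ for all other $w$. Then
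\begin{equation}\label{eq_tree}
T^{c_n}-T^e=T_n,\qquad T^{kc_n}-T^k=0\quad\text{for }k\ne e .
\end{equation}
In particular, $\du{T}{h}=\sum_n\du{T_n}{h_n}=1$.

Let $J$ be the closed span in $\ell^1(G)$ of the functions $r\mapsto h(pr,qr)$, $p,q\in G$. It is invariant under left translations, so it is a left ideal and $\Bim(J^\perp)$ is the weak-* closed span of the operators $M_a\lambda_g$, $a\in J^\perp$, $g\in G$. For these,
\[
\du{M_a\lambda_g}{h}=\sum_{r\in G}a(r)h(r,g^{-1}r)=0 .
\]
Hence $T\notin\Bim(J^\perp)$.

On the other hand, $T_{\delta_q,\delta_p}(r)=T(pr,qr)$. By \eqref{eq_ran}, to show that $T\in(\Ran J)^\perp$ it suffices to check that
\[
\sum_{r\in G}T(pr,qr)\,h(p'r,q'r)=0,\qquad p,q,p',q'\in G.
\]
As $T$ and $h$ are block diagonal, we may assume that $p=(s,k)$, $q=(t,k)$, $p'=(s',k')$ and $q'=(t',k')$. After translating $r$, we may also assume that $k'=e$. The sum then equals
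\[
\sum_n\sum_{x\in H}(T^{kc_n}-T^k)(sx,tx)\,h_n(s'x,t'x),
\]
which vanishes by \eqref{eq_tree} and \eqref{eq_orth}.
\end{proof}

\end{document}
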